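\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Non-prosoluble profinite CN-groups]{Non-prosoluble profinite groups with abelian or pronilpotent centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathbf G}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\begin{abstract}
We prove a profinite version of the Brauer--Suzuki--Wall theorem. Let $G$ be an infinite non-prosoluble profinite group with pronilpotent centralizers, and suppose that $G$ has an element of order $3$. Then, modulo an elementary abelian normal $2$-subgroup, $G$ embeds in $PGL(2,K)$ for a field $K$. If $G$ is finitely generated, the quotient is a closed subgroup of $PGL(2,R)$ for a complete Noetherian local domain $R$. When the centralizers are abelian, $G$ itself embeds, and an element of order $3$ always exists unless $G$ maps onto $Sz(8)$ or $Sz(32)$.
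\end{abstract}
\maketitle

\section{Introduction}

A profinite group is a CA-group if every nontrivial element has abelian centralizer, and a CN-group if every nontrivial element has pronilpotent centralizer. For finite non-soluble groups these conditions are very restrictive. By the work of Brauer, Suzuki and Wall \cite{bsw,su57}, a finite non-soluble CA-group is isomorphic to $SL(2,2^n)$. Finite non-soluble CN-groups were described by Suzuki \cite{su61}. Higman \cite{hi68} showed that a finite $2$-group on which $SL(2,2^n)$, $n\geq2$, acts with an element of order $3$ fixed-point-free is elementary abelian.

The profinite theory was started by Shumyatsky, Zalesskii and Zapata \cite{szz} for CA-groups and by Shumyatsky \cite{sh} for CN-groups. They proved that if such a group $G$ is not prosoluble, then its maximal normal pro-$2$ subgroup $O_2(G)$ is open and $G/O_2(G)$ is almost simple. These results, like the later ones on soluble centralizers \cite{st}, leave the structure of the open pro-$p$ subgroup undetermined. This is not surprising, since the pro-$p$ CA-groups include all free pro-$p$ groups, and every pro-$p$ group is a CN-group. Mendon\c ca, Weigel and Zapata \cite{mwz} studied the $p$-adic analytic CA-groups and classified their Lie algebras.

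Here we show that non-prosolubility forces the whole group to be essentially a group of $2\times2$ matrices. No linearity or finiteness of rank is assumed.

\begin{theorem}\label{CN}
Let $G$ be an infinite non-prosoluble profinite CN-group containing an element of order $3$. Then $G$ has an elementary abelian normal $2$-subgroup $M$ with the following properties.
\begin{enumerate}
\item As an abstract group, $G/M$ embeds in $PGL(2,K)$ for a field $K$ of characteristic $0$ or $2$. If $M\neq1$, the characteristic is $2$.
\item If $G$ is finitely generated, then $G/M$ is isomorphic to a closed subgroup of $PGL(2,R)$, where $R$ is a complete Noetherian local domain with finite residue field of characteristic $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{CA}
Let $G$ be a non-prosoluble profinite CA-group such that $G/O_2(G)$ is neither $Sz(8)$ nor $Sz(32)$. Then $G$ embeds in $PGL(2,K)$ for a field $K$. If $G$ is finitely generated, it is isomorphic to a closed subgroup of $PGL(2,R)$, with $R$ as in Theorem \ref{CN}.
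\end{theorem}

Conversely, in characteristic $2$ every subgroup of $PGL(2,R)$ is a CA-group, and in characteristic $0$ so is every subgroup containing no Klein four-group. In particular, the groups asked for in \cite{szz} and \cite[Problem 1.2]{sh} are easily found among linear groups. The content of our theorems is that, under their hypotheses, there are essentially no others. Both characteristics occur, and in Theorem \ref{CN} neither $M$ nor the element of order $3$ can be dispensed with. We have not been able to decide whether the two exceptions in Theorem \ref{CA} are needed.

\begin{problem}
Can a profinite CA-group map onto $Sz(8)$ or $Sz(32)$?
\end{problem}

The main difficulty is to produce a commutative ring from the group. De Medts and Rijcken \cite{dr} did this for local Moufang sets, where root subgroups are given in advance and $2$ is invertible. We use instead the action of $G$ on its own abelian sections. These are modules over a certain quotient $A$ of the completed group algebra, and we show that a corner $fAf$ is commutative modulo a nilpotent ideal. The filtration used for this is a variant of that of Jennings \cite{je}. The study of an algebra through its corners is familiar from the theory of pseudocharacters \cite{bc}, and the passage from congruence subgroups to a Lie algebra is in the spirit of Pink \cite{pi}.

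Section 2 is concerned with centralizers of elements of odd order. Section 3 contains the calculations with modules, and Section 4 applies them to $A$. In Section 5 we treat finitely generated groups. The proofs are completed in Section 6, which ends with examples.

\section{Elements of odd order in profinite CN-groups}

Subgroups of profinite groups are closed unless they are called abstract, and generation is understood topologically. We use the standard facts on coprime action without comment. In particular, modulo a normal pro-$2$ subgroup, a subgroup of odd order lifts uniquely up to conjugacy, and so its centralizer and normalizer are covered by those of the lift. We also need two theorems of Higman and Serre.

\begin{itemize}
\item[(H)] A pro-$2$ group with a fixed-point-free automorphism of odd prime order is nilpotent (\cite{hi57}, \cite[Theorem 2.6]{sh}).
\item[(S)] In a finitely generated virtually pro-$2$ group every abstract subgroup of finite index is open. The abstract commutator subgroup of a finitely generated pro-$2$ group is closed \cite[Chapter 1]{ddms}.
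\end{itemize}

In Sections 2--5, $G$ is a non-prosoluble profinite CN-group with $F=O_2(G)\neq1$. By \cite[Theorem 1.1]{sh}, the group $S=G/F$ is finite and almost simple. The centralizer of a nontrivial normal subgroup is pronilpotent and normal, so it lies in $F$. A noncyclic subgroup of order $p^2$, with $p$ odd, would centralize $F$ by \cite[Lemma 3.3]{sh}. Hence the Sylow subgroups of odd order are cyclic.

\begin{lemma}\label{tori}
Let $x\in G$ be a nontrivial element of odd order, and put $T_x=C_G(x)$.
\begin{enumerate}
\item[(i)] If $1\neq c\in T_x$, then $C_G(c)\leq T_x$.
\item[(ii)] If $w$ inverts $x$, then $w$ is an involution inverting $T_x$. In this case $T_x$ is abelian and contains no involutions.
\item[(iii)] If $N\leq F$ is normal in $G$, then every involution of $G/N$ outside $F/N$ lifts to an involution of $G$.
\item[(iv)] If $x$ has prime order and is conjugate to $x^{-1}$, then $xF$ commutes with no involution of $S$.
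\end{enumerate}
\end{lemma}

\begin{proof}
The group $C_G(c)$ is pronilpotent, so its Hall $2'$-subgroup is cyclic and central. This subgroup contains $x$, which proves (i). If $w$ inverts $x$, then by (i) it centralizes no nontrivial element of $T_x$. Hence $w^2=1$. The same holds for every element of $wT_x$, and (ii) follows.

Let $s$ be an involution as in (iii). By the Baer--Suzuki theorem applied in $S$, the product of $s$ with some conjugate is not a $2$-element. So $s$ inverts a nontrivial element of odd order. It lifts to an element of $G$ with the same property, and this is an involution by (ii).

Suppose that, in (iv), $xF$ commutes with an involution $t$. We claim that in every finite quotient $G/N$ with $N\leq F$ some involution over $t$ commutes with $x$. Assume that one has been found modulo a minimal normal $2$-subgroup $E$. By (iii), the involutions lifting it form a nonempty set, which is a coset of a subgroup of $E$. The element $x$ permutes this set of $2$-power size and so has a fixed point. The claim follows by induction. By compactness $T_x$ contains an involution, contrary to (ii).
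\end{proof}

For $x$ of odd order write $e_x=|x|^{-1}\sum_i x^i$. A module for $G$ or $S$ over a $\mathbb Z_2$-algebra will be called \emph{good} if it is annihilated by $(1+w)e_x$ whenever $x\neq1$ has odd order and $w$ inverts $x$. An $S$-module is good for $S$ if and only if it is good for $G$. Submodules and quotients of good modules are good. By Lemma \ref{tori}(ii), \emph{every abelian normal section of $G$ inside $F$ is good}. Comparing $w$ with $wz$ for $z\in T_x$, we see that in a good module $T_x$ fixes every vector fixed by $x$, provided $x$ is conjugate to $x^{-1}$.

\begin{lemma}\label{top}
The group $S$ is $SL(2,q)$ or $Sz(q)$, where $q=2^n$. Over a splitting field of characteristic $2$, the good simple $S$-modules are the trivial module and the Galois conjugates of the natural module.
\end{lemma}

\begin{proof}
Let $S_0$ be the socle of $S$. Its Sylow $3$-subgroups are cyclic, so by Burnside's transfer theorem its elements of order $3$ are conjugate to their inverses. By Lemma \ref{tori}(iv), $S_0$ has no elements of order $6$. The non-abelian simple groups with this property are among $PSL(2,r)$, $Sz(2^n)$, $PSL(3,2^n)$ and $PSU(3,2^n)$, with $n\geq2$ \cite{go}. As the odd Sylow subgroups are cyclic, $S_0$ is $SL(2,2^n)$, $Sz(2^n)$ or $PSL(2,p)$ for a prime $p\geq7$.

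Suppose that $S_0=PSL(2,p)$. By Lemma \ref{tori}(iv), one of $p\pm1$ is a power of $2$. An element $x$ of order $3$ then lies in a cyclic subgroup $Z$ of odd order $(p\mp1)/2$. The Brauer characters of $S_0$ (see \cite{bu}) show that the restriction to $Z$ of a nontrivial simple module contains every nontrivial character of $Z$. If $p>7$, then $Z\neq\langle x\rangle$, and so no such module is good. This is impossible, since $x$ does not centralize $F$.

If $p=7$, the simple modules have dimensions $1,3,3,8$. The last one is projective and contains fixed vectors of $x$, so it is not good. Choose a subgroup $\langle y\rangle\langle x\rangle$ of order $21$ in $G$. Since $x$ is fixed-point-free on $T_y$, the trivial module does not occur in the chief factors of $G$ inside $F$. Thus only the modules of dimension $3$ occur, and $C_F(y)=1\neq C_F(x)$. By (H), $Z(F)\neq1$, and by Lemma \ref{tori}(i), $x$ centralizes $Z(F)$. This is a contradiction.

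If now $S\neq S_0$, then $S$ contains a field automorphism of prime order, centralizing $SL(2,2)$ or $Sz(2)$. Its order is not odd, because elements of odd order have nilpotent centralizers in $S$. Its order is not $2$, by Lemma \ref{tori}(iv). Hence $S=S_0$.

The simple $S$-modules are the tensor products of distinct Galois conjugates of the natural module \cite{ste}. Nontrivial elements of odd order have no fixed vectors in the natural module, so this module is good. Let $x$ have order $3$ in $SL(2,q)$, or $5$ in $Sz(q)$, and let $w$ invert $x$. A tensor product with at least two factors contains fixed vectors of $x$ and is free over $\langle w\rangle$. Therefore it is not good.
\end{proof}

From now until the end of Section 5 we assume that $S=SL(2,q)$, where $q=2^n$ and $n\geq2$. Every element of odd order is then conjugate to its inverse. Fix a cyclic subgroup $H\leq G$ of order $q+1$ and an involution $w$ inverting it, and put $T=C_G(H)$. By Lemma \ref{tori}, $T$ is the centralizer of each of its nontrivial elements.

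\begin{lemma}\label{inv}
\begin{enumerate}
\item[(i)] Every involution of $G\setminus F$ inverts a conjugate of $H$, and also an element of order $3$.
\item[(ii)] If $G_*F=G$, then every element of the subgroup $G_*$ is a product of four involutions of $G_*\setminus F$. Hence an abstract homomorphism of $G_*$ which is constant on these involutions is trivial.
\item[(iii)] If $q=4$, then $F$ has a complement in $G$ containing $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
An involution $s\notin F$ has conjugates $s'$ such that $ss'F$ has order $q+1$, or $3$, and $s$ inverts $ss'$. This gives (i). More than half of the elements of $S$ are nontrivial of odd order, so every element of $S$ is a product of two of them. An element of $G_*$ with such an image lies in some $T_x$, with $x$ inverted in $G_*$. By Lemma \ref{tori}(ii) it is a product of two involutions inverting $x$. This gives (ii).

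For (iii) it is enough to find, in each finite quotient of $G$ over $S$, elements $s,x$ lifting generators of $S$ and satisfying $s^2=x^3=(sx)^5=1$. Suppose that they are given modulo a minimal normal $2$-subgroup $E$. Lift them to elements of orders $2$ and $3$. Then $z=(sx)^5\in C_E(sx)$. If $E$ is a natural module, $z=1$. Otherwise $E$ is central, and we replace $s$ by $sz$.
\end{proof}

\section{Modules for $SL(2,2^n)$}

Let $k=\mathbb F_{q^2}$, and let $\OO$ be the ring of Witt vectors of $k$. In this section modules are finite-dimensional $kS$-modules. Let $U=\{u(c):c\in\mathbb F_q\}$ be the upper unitriangular subgroup. A vector has \emph{weight} $\mu\in\mathbb Z/(q-1)$ if $\mathrm{diag}(\lambda,\lambda^{-1})$ multiplies it by $\lambda^\mu$. The natural modules $V_i$, $i\in\mathbb Z/n$, have bases $v_i^\pm$ of weights $\pm2^i$, with $u(c)v_i^-=v_i^-+c^{2^i}v_i^+$.

By \cite{al}, the spaces $\Ext^1(k,V_i)$ and $\Ext^1(V_i,k)$ have dimension one, while $\Ext^1(k,k)=\Ext^1(V_i,V_j)=0$. The module $V_{i-1}\otimes V_{i-1}$ is uniserial with factors $k,V_i,k$. We denote its radical by $\Delta_i$, and its quotient $S^2V_{i-1}$ by $\nabla_i$. Thus $\Delta_0$ has a basis $y^+,y^0,y^-$ of weights $1,0,-1$, where $y^0$ is fixed by $S$, $y^+$ is fixed by $U$, and
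\[u(c)y^-=y^-+c^{1/2}y^0+cy^+.\]
Applying a field automorphism, we can shift the indices in any statement.

\begin{lemma}\label{tensor}
Let $Z$ be a good module.
\begin{enumerate}
\item[(i)] The weight of a nonzero $U$-fixed weight vector of $Z$ is $0$ or a power of $2$.
\item[(ii)] A homomorphism $V_j\otimes V_i\to Z$ is zero if $j\neq i$, and factors through $S^2V_i=\nabla_{i+1}$ if $j=i$.
\item[(iii)] If $j\neq i-1$, every homomorphism $V_j\otimes\Delta_i\to Z$ factors through $V_j\otimes V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pass to a simple quotient of the submodule generated by the vector. If $j\neq i$, then $V_j\otimes V_i$ is simple and not good. Let $w_0\in S$ be the involution interchanging $v_i^+$ and $v_i^-$. The element $1+w_0$ annihilates the vectors of weight $0$ in $Z$. So $v_i^+\otimes v_i^-+v_i^-\otimes v_i^+$ is mapped to zero, and (ii) follows.

In (iii) let $i=0$. It suffices to show that $v_j^+\otimes y^0$ lies in the kernel. If $j=0$, the kernel contains $(1+w_0)(v_0^+\otimes y^-)$, which is sent to $v_0^+\otimes y^0$ by $u(1)-1$. If $j\neq0,-1$, then $n\geq3$, and by (i) the kernel contains $v_j^+\otimes y^+$. Hence it contains the translate $(v_j^++v_j^-)\otimes(y^++y^0+y^-)$, whose component of weight $2^j$ is $v_j^+\otimes y^0$.
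\end{proof}

\begin{lemma}\label{head}
Let $Y$ be a good module with $Y/\rad Y\cong V_0$. Then $Y/\rad^2Y$ is a quotient of $\Delta_0$, and $\rad^2Y$ is a multiplicity-free semisimple module with constituents among $V_1,V_{-1}$. If $n\geq3$, a generator of $Y$ of weight $1$ is fixed by $U$ if and only if $V_1$ does not occur.
\end{lemma}

\begin{proof}
The facts on $\Ext^1$ give the first assertion, and show that $\rad^2Y/\rad^3Y$ is a sum of distinct natural modules. Put $\hat u(c)=u(c)-1$. Then
\[\hat u(c)^2=0,\qquad \hat u(c+c')=\hat u(c)+\hat u(c')+\hat u(c)\hat u(c').\]
If $y$ has weight $\mu$ and $c\neq0$, the component of weight $\nu$ of $\hat u(c)y$ is $c^{(\nu-\mu)/2}$ times a fixed vector. A function $c\mapsto c^r$, extended by $0\mapsto0$, is additive only if $r$ is a power of $2$ modulo $q-1$.

Suppose first that $Y$ is uniserial with factors $V_0,k,V_j$, where $0\leq j<n$, and put $m=2^j$. Lift $y^+,y^0,y^-$ to weight vectors of $Y$. Since $\rad Y\cong\nabla_j$, we may scale $v_j^\pm$ so that $\hat u(c)y^0=c^{m/2}v_j^+$. The vector $\hat u(c)y^+$ lies in $V_j$ and is annihilated by $\hat u(c)$. So for some $\alpha,\beta\in k$ and all $c\neq0$ we have
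\begin{align*}
\hat u(c)y^+&=\beta c^{(m-1)/2}v_j^+,\\
\hat u(c)y^-&\equiv cy^++c^{1/2}y^0+\alpha c^{(1-m)/2}v_j^-\pmod{kv_j^+}.
\end{align*}
The equation $\hat u(1)^2y^-=0$ gives $\alpha+\beta=1$. Both right-hand sides are additive in $c$, because $\hat u(c')\hat u(c)y^+=0$ and $\hat u(c')\hat u(c)y^-\in kv_j^+$. The numbers $m-1$ and $q-m$ have $j$ and $n-j$ nonzero binary digits, respectively. Hence $\beta\neq0$ implies $j=1$, and $\alpha\neq0$ implies $j=n-1$. This proves the lemma when $\rad^3Y=0$.

Suppose that $\rad^3Y\neq0$. Passing to a quotient, we may assume that $\rad^3Y=kz$ is trivial. Let $n\geq3$, and suppose that $V_{-1}$ occurs. Lift the vectors $v_j^\pm$ which occur to weight vectors of $Y$. The preimage of $V_j$ in $\rad^2Y$ is $\Delta_j$ or $V_j\oplus k$, so $v_j^+$ is fixed by $U$. Therefore $\hat u(c)y^+$ and $\hat u(c)y^0$ are fixed by $U$, and so are additive in $c$. Their $z$-coordinates are multiples of $c^{-1/2}$ and $c^0$, and hence vanish. Up to a $U$-fixed vector, $\hat u(1)y^-=y^++y^0+v_{-1}^-$. Applying $\hat u(1)$, we find that $\hat u(1)v_{-1}^-$ has zero $z$-coordinate. Thus the preimage of $V_{-1}$ splits, and we can factor $V_{-1}$ out.

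So for every $n$ we may assume that $\rad Y$ is uniserial with factors $k,V_1,k$. Since $\Ext^1(k,\Delta_1)$ embeds in $\Ext^1(k,V_1)$, it follows that $\rad Y\cong V_0\otimes V_0$. This contradicts Lemma \ref{tensor}(ii).
\end{proof}

Identify $H$ with its image in $S$. There is a character $\chi$ of $H$ such that $V_i$ restricts to $\chi^{2^i}+\chi^{-2^i}$. The characters $\chi^{2^i}$, $i\in\mathbb Z/2n$, are distinct. Let $f_i\in\OO H$ be the corresponding idempotents, so that $wf_iw=f_{i+n}$. Put $f=f_0$, and let $e$ be the idempotent of the trivial character. For a good module $Y$, the multiplicities of $V_0$ and $k$ in $Y$ are $\dim fY$ and $\dim eY$. In particular, a nonzero good quotient of $kSf$ has head $V_0$.

The case $q=4$ requires two auxiliary elements. Choose $\sigma\in f\OO Se$ acting nontrivially on $\nabla_0$. Choose $\tau\in f_1\OO Sf$ whose image in the largest good quotient $P$ of $kSf$ generates $\rad^2P$. For $q>4$ put $\sigma=\tau=0$.

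\begin{lemma}\label{five}
The element $\tau\sigma$ annihilates every good $\OO S$-module.
\end{lemma}

\begin{proof}
Let $q=4$, and let $\Lambda$ be the largest good quotient of $\OO S$. In characteristic $0$ the good irreducible representations of $S\cong A_5$ are the two of degree $3$; the others contain vectors fixed by a subgroup $S_3$. These two restrict to $H$ as $1+\chi+\chi^{-1}$ and $1+\chi^2+\chi^{-2}$. Hence the $\OO$-module $f_1\Lambda f$ is torsion, while $f_1\Lambda e$ has rank one. The anti-automorphism $g\mapsto g^{-1}$ maps $f_1\Lambda e$ onto $e\Lambda f_3$, which is cyclic by Lemma \ref{head}. So $f_1\Lambda e$ is torsion-free, and its torsion element $\tau\sigma$ is zero.
\end{proof}

\begin{proposition}\label{graded}
Let $B$ be a finite-dimensional $k$-algebra generated by a homomorphic image of $kS$ and a subspace $L$ of pairwise commuting elements. Suppose that $B$ is good as a left module, and that under conjugation by $S$ the space $L$ is a direct sum of natural modules. Then $fBf=kf+\sigma B\tau$.
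\end{proposition}

\begin{proof}
All $B$-modules are good. Let $X$ be an $S$-submodule of a $B$-module, and let $E,E'$ be simple summands of $L$. Suppose that the multiplication maps on $E\otimes X$ and $E'\otimes X$ both factor through a given quotient $V_i$ of $X$. We claim that
\begin{equation}\label{star}
\begin{gathered}
EX=0\text{ unless }E\cong V_i,\\
EX\text{ is a quotient of }\nabla_{i+1},\qquad E'EX=0.
\end{gathered}
\end{equation}
The first two assertions are Lemma \ref{tensor}(ii). Since $E$ and $E'$ commute, in the third we may assume that $E\cong E'\cong V_i$. The map on $E'\otimes E\otimes V_i$ is symmetric in the last variable and either of the first two. So it factors through $S^3V_i\cong V_i\otimes V_{i+1}$, which is simple and not good. This proves \eqref{star}.

Let $Y=Bf$ and $Y_0=kSf\subseteq Y$, so that $Y=\sum_mL^mY_0$. Lemma \ref{head} applies to $Y_0$. Let $X_1$ be its submodule $V_1$, or $0$ if there is none. By \eqref{star}, $BX_1=X_1+LX_1$, and $LX_1$ is a sum of quotients of $\nabla_2$. If $n\geq3$, then $fBX_1=0$. If $n=2$, then $X_1=kS\tau$ and $f\nabla_2=\sigma\nabla_2$. In both cases $fBX_1\subseteq\sigma B\tau$.

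We now replace $Y$ by $Y/BX_1$ and have to show that $fY=fY_0$. The module $Y_0$ is generated by a $U$-fixed vector $y^+$ of weight $1$. It is a quotient of $\Delta_0$, except that for $n\geq3$ it may also have a submodule $V_{-1}$. By Lemma \ref{tensor}, we can apply \eqref{star} with $X=Y_0$ and $i=0$ to all summands not isomorphic to $V_{-1}$. Hence the summands other than $V_0$ and $V_{-1}$ annihilate $Y_0$, and therefore $Y$. Let $L'$ and $L''$ be the isotypic components of $L$ of types $V_0$ and $V_{-1}$. Then $fL'Y_0=0$ and $L'^2Y_0=0$.

Let $E$ be a summand of $L''$, with basis $l^\pm$, and suppose that $X=EY_0\neq0$. The composition factors of $X$ are among $V_{-1},k,V_0$, and if $n=2$, then $X\cong V_{-1}$. The vector $l^+y^+$ is $U$-fixed of weight $3/2$. It is zero by Lemma \ref{tensor}(i) if $n\geq3$, and because $X$ has no weight $0$ if $n=2$. Therefore $X$ is generated by the vector $y'=l^-y^+$, which is $U$-fixed of weight $1/2$. So $X$ has head $V_{-1}$, and Lemma \ref{head} shows that $X$ is a quotient of $\Delta_{-1}$.

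Thus \eqref{star} applies to $X$, with $i=-1$, and to all summands of $L'+L''$. Here we use Lemma \ref{tensor}(iii) if $n\geq3$, and the simplicity of $X$ if $n=2$. It follows that $L'X=0$ and $L''^2X=0$. If $E_1$ is a summand of $L''$ with basis $l_1^\pm$, then $E_1X$ is a quotient of $\nabla_0$. Since $l_1^+y'=l^-l_1^+y^+=0$, the socle $V_0$ of $\nabla_0$ is mapped to zero. Hence $fX=fL''X=0$. As $Y$ is the sum of $Y_0$, $L'Y_0$ and the modules $X+L''X$, the proof is complete.
\end{proof}

\section{The algebra of good modules}

Let $A$ be the quotient of $\OO[[G]]$ by the closed ideal generated by all elements $(1+s)e_x$, where $x\neq1$ has odd order and $s$ inverts $x$. The map $g\mapsto g^{-1}$ induces an anti-automorphism $*$ of $A$. The finite simple $A$-modules are $k$ and the $V_i$. Hence $1=e+\sum_if_i$ in $A$, and $D=fAf$ is a local ring with residue field $k$. Each $e_x$ with $x\neq1$ is congruent to $e$ modulo the Jacobson radical, and so is conjugate to $e$ in $A$.

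Let $C\subseteq D$ be the closed $\OO$-span of $Tf$. This is a commutative subring. If $q=4$, we regard $S$ as a subgroup of $G$ by Lemma \ref{inv}(iii), so that $\sigma,\tau\in A$ in all cases. The following proposition is the central step of the paper. By symmetry, it has an analogue for each $f_i$.

\begin{proposition}\label{corner}
We have $D=C+\sigma A\tau$, and the ideal of $D$ generated by $\sigma A\tau$ has cube zero. In particular, every prime quotient of $D$ is commutative.
\end{proposition}

\begin{proof}
By compactness and Nakayama's lemma, it suffices to prove the equality in the algebra $\bar A$ obtained by passing to a finite quotient of $G$ over $S$ and reducing modulo $2$. In that quotient choose a series $F=F_1>\dots>F_{r+1}=1$ whose factors are chief factors. Let $I_d\subseteq\bar A$ be the span of the products
\[g(x_1-1)\cdots(x_m-1),\qquad g\in G,\quad x_j\in F_{i_j},\quad 3^{i_1}+\dots+3^{i_m}\geq d.\]
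These are ideals, $I_dI_{d'}\subseteq I_{d+d'}$, and $I_d=0$ for large $d$. Put $\hat B=\bigoplus_d I_d/I_{d+1}$.

The component of degree zero is a good quotient of $kS$. The map $x\mapsto x-1$ induces an $S$-homomorphism of $k\otimes F_i/F_{i+1}$ onto a subspace $L_i$ of degree $3^i$. Together with degree zero, these subspaces generate $\hat B$. If $x\in F_i$ and $y\in F_j$, with $i\leq j$, then $[x,y]\in F_{j+1}$. Since $3^{j+1}>3^i+3^j$, the elements of $\sum L_i$ commute with each other.

By Lemma \ref{top}, either $L_i$ is a sum of natural modules or $F_i/F_{i+1}$ is central. In the second case $L_i$ is central in $\hat B$ and is spanned by the class of $z-1$ for some $z\in T$. Let $Z$ be the subalgebra generated by the $L_i$ of the second kind. Let $B$ be the subalgebra generated by degree zero and the $L_i$ of the first kind. By Proposition \ref{graded},
\[f\hat Bf=Z\cdot fBf=Zf+\sigma\hat B\tau.\]
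Thus every element of $fI_df$ is congruent modulo $fI_{d+1}f$ to an element of $C+\sigma\bar A\tau$. The equality follows.

Put $N=\sigma A\tau$. By Lemma \ref{five}, $N^2=0$. Let $a,a',a''\in N$ and $c,c'\in C$, and write $ca'=c_1+a_1$ with $c_1\in C$ and $a_1\in N$. Then $aca'=ac_1$ and $c_1a''=0$. Hence
\[aca'c'a''=ac_1c'a''=ac'c_1a''=0.\]
So $NDNDN=NCNCN=0$, as required.
\end{proof}

\begin{lemma}\label{natural}
The quotient of $A$ by the closed ideal generated by $e$ is a product of matrix rings $M_2(D_i)$, $i\in\mathbb Z/n$. Here $D_i$ is a commutative quotient of $f_iAf_i$ of characteristic $2$, and the image of $G$ in $M_2(D_i)$ lies in $SL(2,D_i)$.
\end{lemma}

\begin{proof}
An $\OO G$-module which is an extension of $V_i$ by $V_j$, with $i\neq j$, is annihilated by $2$. The group $F$ acts on it through a $G$-equivariant homomorphism to $V_i\otimes V_j$. The image spans a good submodule, and so is zero. Hence the extension is an $S$-module, and it splits. Consequently the idempotents $f_i+wf_iw$ are central in our quotient, which is therefore a product of rings $M_2(D_i)$.

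The element $\tau$ vanishes in $M_2(D_0)$, so $D_0$ is commutative by Proposition \ref{corner}. An involution inverting $H$ is antidiagonal and has determinant $-1$. By Lemma \ref{inv}(i) and (ii), the determinant is trivial on $G$. In particular, $-1=1$ in $D_0$. The same holds for every $D_i$.
\end{proof}

Let $I$ be the closed ideal of $A$ generated by the $f_j$ with $j\neq0,n$. If $G$ is finitely generated, then by Lemma \ref{inv}(ii) it is generated by finitely many involutions $s_1,\dots,s_m\notin F$. In the next lemma brackets denote ring commutators.

\begin{lemma}\label{fg}
Suppose that $G$ is finitely generated.
\begin{enumerate}
\item[(i)] $A=\OO+\sum_i(1+s_i)A=\OO+\sum_iA(1+s_i)$.
\item[(ii)] The closed additive subgroup $\sum_i[s_i,A]$ contains $[A,A]$.
\item[(iii)] $f(A/I)f$ is a commutative complete Noetherian local ring.
\end{enumerate}
\end{lemma}

\begin{proof}
The sums in (i) are closed subalgebras containing the $s_i$. In view of the identity $[ab,c]=[a,bc]+[b,ca]$, so is the set of all $a$ with $[a,A]\subseteq\sum_i[s_i,A]$. This proves (i) and (ii).

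Since $\tau\in I$, the ring in (iii) is commutative. If $s$ inverts $H$, then modulo $I$ we have
\[1+s=(1+s)(e+f+sfs)=(1+s)f(1+s).\]
By Lemma \ref{inv}(i), we can therefore write $1+s_i=a_ib_i$ modulo $I$, with $a_i\in Af$ and $b_i\in fA$. The finitely many elements $fa_i$, $b_ia_j$, $b_jf$ generate $f(A/I)f$ as a profinite $\OO$-algebra. So this local ring is a quotient of a power series ring over $\OO$ in finitely many variables.
\end{proof}

\section{Finitely generated CN-groups}

In this section $G$ is finitely generated. We prove the following result.

\begin{theorem}\label{mainfg}
There is a continuous homomorphism $G\to PGL(2,R)$ whose kernel $M$ is an elementary abelian $2$-group. Here $R$ is a complete Noetherian local domain with finite residue field of characteristic $2$. If $M\neq1$, then $R$ has characteristic $2$.
\end{theorem}

\begin{lemma}\label{abelian}
Theorem \ref{mainfg} holds if $G$ has a nontrivial abelian normal subgroup.
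\end{lemma}

\begin{proof}
Let $N$ be such a subgroup. If $N\cap T\neq1$, then $N\leq T$ and $H$ centralizes $N$, which is impossible. So $z-1$ is injective on the $A$-module $W=\OO\otimes_{\mathbb Z_2}N$ for every $1\neq z\in T$. In particular $eW=0$, and Lemma \ref{natural} shows that $N$ has exponent $2$.

We may assume that $fW\neq0$. The elements $(z-1)f\in D_0$, for $1\neq z\in T$, act injectively on $fW$. So no product of them is zero, and some prime ideal $\mathfrak p$ of $D_0$ contains none of them. By Lemma \ref{fg}(iii), $R=D_0/\mathfrak p$ is a complete Noetherian local domain. It has characteristic $2$, so $SL(2,R)\leq PGL(2,R)$. The kernel $M$ of $G\to SL(2,R)$ meets $T$ trivially. Hence $M\leq F$, and all chief factors of $G$ in $M$ are natural modules.

If $M$ were not abelian, commutation in a finite quotient would give a nonzero equivariant bilinear map from a pair of these chief factors to a third. This is impossible, since no $V_i\otimes V_j$ has a natural quotient. So $M$ is abelian, and it has exponent at most $2$ by the first paragraph.
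\end{proof}

For the rest of the section we assume that $G$ has no nontrivial abelian normal subgroups. Then $G$ is infinite and has no nontrivial nilpotent abstract normal subgroups. By (H), every nontrivial normal subgroup meets every $T_x$ nontrivially. It follows that \emph{two nontrivial abstract normal subgroups never commute}. Indeed, the closure of the first meets $T$, so the second would lie in $T$.

\begin{lemma}\label{prime}
There is a prime ideal $\mathfrak P$ of $A$, not assumed closed, such that $G$ embeds in $A/\mathfrak P$, while every larger ideal contains $b-1$ for some $1\neq b\in F$.
\end{lemma}

\begin{proof}
Let $N\leq F$ be the kernel of $G\to A^\times$. In a finite quotient of $G$, the image $\bar N$ centralizes every abelian normal $2$-subgroup. If $\bar N$ had class $c\geq3$, then $\gamma_{c-1}(\bar N)$ would be abelian and not central in $\bar N$. So $N$ is nilpotent, and hence $N=1$.

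Choose $\mathfrak P$ maximal among the ideals modulo which $G$ embeds. For an ideal $\mathfrak a$ put $G(\mathfrak a)=\{g:g-1\in\mathfrak a\}$. If $\mathfrak a$ and $\mathfrak b$ properly contain $\mathfrak P$, then $G(\mathfrak a)$ and $G(\mathfrak b)$ are nontrivial abstract normal subgroups. Hence $G(\mathfrak a)\cap G(\mathfrak b)\cap F\neq1$. If $\mathfrak{ab}\subseteq\mathfrak P$, then $(\mathfrak a\cap\mathfrak b)^2\subseteq\mathfrak P$ and this intersection is abelian, a contradiction.
\end{proof}

Some $f_i$ is not in $\mathfrak P$, and we may assume that $f\notin\mathfrak P$. By Proposition \ref{corner}, the prime ring $R_0=f(A/\mathfrak P)f$ is a commutative local domain. Let $\psi:D\to R_0$ be the natural map, and let $K$ be an algebraic closure of the field of fractions of $R_0$. Its characteristic is $0$ or $2$.

The anti-automorphism $d\mapsto wd^*w$ of $D$ fixes $C$ pointwise and preserves nilpotency. So it does not change the value of $\psi$. Therefore
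\[\langle a,b\rangle=\psi(wa^*b)\qquad(a,b\in Af)\]
defines a $G$-invariant symmetric bilinear form on $Af\otimes_DK$. Let $Y$ be the quotient of this space by the radical of the form.

\begin{lemma}\label{Y}
The space $Y$ is a finite-dimensional irreducible $KG$-module with $\dim fY=1$, and its annihilator in $A$ is $\mathfrak P$. If an idempotent of $A$ annihilates $Y$, then so does the closed ideal it generates.
\end{lemma}

\begin{proof}
The image $y$ of $f\otimes1$ generates $Y$ and spans $fY$. It is nonzero, since $\langle y,wy\rangle=1$. If $0\neq v\in Y$, then $\langle ay,v\rangle\neq0$ for some $a\in Af$, and so $0\neq wa^*v\in fY$. Thus $Y$ is irreducible for $A\otimes_{\OO}K$, with endomorphism ring $K$. A nonzero ideal $\mathfrak a$ of $A/\mathfrak P$ has $f\mathfrak af\neq0$, so the annihilator of $Y$ is $\mathfrak P$.

Each ring $f_j(A/\mathfrak P)f_j$ is commutative, so $\dim f_jY\leq1$ by the density theorem. Hence $eY$ has finite codimension. By Lemma \ref{inv}(i), each $1+s_i$ has finite rank on $Y$. Lemma \ref{fg}(i) shows that $\sum_i(1+s_i)Y$ is a submodule, and it is nonzero because $G$ is not abelian. So $Y$ has finite dimension, and $A$ spans $\End_K(Y)$.

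Let $\theta\in\End_K(Y)$ commute with $G$. Then $\tr(\theta[s_i,a])=0$ for all $a\in A$. By Lemma \ref{fg}(ii), $\tr(\theta[A,A])=0$, and so $\theta$ is a scalar. Now let $X$ be a minimal $KG$-submodule. If $X\subseteq eY$, then every $1+s_i$ annihilates $X$. In that case $X$ is an $A$-submodule by Lemma \ref{fg}(i), which is impossible. Hence $X$ contains some nondegenerate plane $f_jY+f_{j+n}Y$. It follows that $Y=X\oplus X^\perp$. The projection on $X$ is a scalar, so $X=Y$.

The closed ideal generated by an idempotent $\varepsilon$ lies in the compact set $\varepsilon A+\sum_i[s_i,A]$. If $\varepsilon Y=0$, the trace vanishes on this ideal, and so the ideal annihilates $Y$.
\end{proof}

Identify $G$ with its image in $GL(Y)$, and let $\GG$ be its Zariski closure. The group $\GG^\circ$ is reductive, and $G_1=G\cap\GG^\circ$ is open by (S). Let $G_2$ be the subgroup generated by the elements of order $3$. Then $G_2F=G$ and $G/G_2$ is pro-$2$. So $H\leq G_2$, and $G=G_2T$ by the Frattini argument. Also $G_2$ has no nontrivial finite soluble quotients.

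\begin{lemma}\label{homog}
The module $Y$ is a direct sum of isomorphic irreducible $\GG^\circ$-modules.
\end{lemma}

\begin{proof}
The group $G$ permutes the homogeneous components $Y_\alpha$ transitively. Let $N_\alpha$ be the kernel of $G_1$ on $Y_\alpha$. Suppose that an element $x$ of order $3$ moves $Y_\alpha$, and choose $1\neq z\in G_1\cap T_x$. For $v\in Y_\alpha$, the element $z$ fixes $v+xv+x^2v$. Hence $z\in N_\alpha$.

Let $N$ be minimal among the nontrivial intersections of the groups $N_\beta$. Then $N\cap N_\beta=1$ for some $\beta$. So $N$ centralizes a conjugate of $z$ and is abelian. Its finitely many conjugates are normal in $G_1$, and their product is a nilpotent abstract normal subgroup of $G$. This is a contradiction.

Thus $G_2$ preserves every $Y_\alpha$. The component containing the line $fY$ is preserved also by $T$, and so it equals $Y$.
\end{proof}

Let $\mathfrak g$ be the space of all $X\in\Lie(\GG)\subseteq\End_K(Y)$ with the following property. Whenever $x\in G$ has order $3$ and $s\in G$ inverts $x$, the element $Z=X+X^x+X^{x^2}$ satisfies
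\begin{equation}\label{lie}
Ze_x=0\quad\text{and}\quad Z+Z^s=0.
\end{equation}
This space is invariant under $G$, and therefore under $\GG$.

\begin{lemma}\label{nonzero}
The space $\mathfrak g$ is nonzero.
\end{lemma}

\begin{proof}
Let $b\in F$, put $X=b-1$, and let $\mathfrak b$ be the abstract ideal of $A$ generated by $X$. We first show that \eqref{lie} holds modulo $\mathfrak b^2$. Let $P$ be the subgroup generated by the six conjugates $b_j$ of $b$ under $\langle x,s\rangle$. Then $P-1$ lies in the closed right ideal $\sum(b_j-1)A\subseteq\mathfrak b$. By (S), the homomorphism $p\mapsto p-1$ from $P$ to $\mathfrak b/\mathfrak b^2$ factors through the profinite group $P/P'$. In $P/P'$ the element $bb^xb^{x^2}$ is fixed by $x$, so it is the image of some $z\in P\cap T_x$. Thus $Z\equiv z-1$. Since $ze_x=e_x$ and $z^s=z^{-1}$, our assertion follows.

Choose a basis $y_i$ of $Y$ in the image of $Af$. Then $\langle ay_i,y_j\rangle\in R_0$ for all $a\in A$. As $G$ is infinite, $R_0\neq k$, and so $R_0$ is not a field. Take a valuation ring of $K$ dominating $R_0$, and write its valuation $|\cdot|$ multiplicatively. It may have any rank. Nonzero elements of $R_0$ take arbitrarily small values. For $X\in\End_K(Y)$ put $\|X\|=\max|\langle Xy_i,y_j\rangle|$. Then $\|a\|\leq1$ for $a\in A$, and $\|XX'\|\leq c\|X\|\|X'\|$ for a constant $c$. Hence every element of the ideal generated by $a\in A$ has norm at most $c^2\|a\|$. An element $r\in R_0$ has $\|r\|\leq|r|$. So, by Lemma \ref{prime}, there are elements $1\neq b\in F$ with $\|b-1\|$ arbitrarily small.

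The space $\mathfrak g$ is defined by finitely many linear forms $\ell$, each of which either comes from \eqref{lie} or is the differential at $1$ of a polynomial vanishing on $\GG$. For $X=b-1$ with $b\in F$ we have $|\ell(X)|\leq c'\|X\|^2$, where $c'$ does not depend on $b$. For forms of the first kind this follows from the first paragraph, and for the others from the Taylor expansion. If $\mathfrak g=0$, these forms span the dual of $\End_K(Y)$. Then $\|X\|\leq c''\|X\|^2$ for a constant $c''$, which fails for small nonzero $X$.
\end{proof}

\begin{lemma}\label{three}
If $eY\neq0$, then $K$ has characteristic $0$ and $\dim Y=3$.
\end{lemma}

\begin{proof}
We have $e_xY\neq0$ for every $x$ of order $3$, so $\mathfrak g$ contains no nonzero scalars. By Lemma \ref{homog}, the elements of $\Lie(\GG)$ fixed by $\GG^\circ$ are scalars. Hence $\mathfrak g$ has no nonzero $\GG^\circ$-fixed vectors, and so it contains a root vector $X$ of some simple factor $\GG_1$ of $\GG^\circ$. Let $\omega\in K$ be a primitive cube root of unity.

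Suppose that an element $x$ of order $3$ does not normalize $\GG_1$. By Lemma \ref{homog}, $Y$ is a tensor product in which $X$, $X'=X^x$ and $X''=X^{x^2}$ act on three different factors. The elements $Z_i=X+\omega^iX'+\omega^{2i}X''$ commute. The element $Z_0$ annihilates $e_xY$, and each of the other eigenspaces of $x$ is mapped into $e_xY$ by $Z_1$ or $Z_2$. Therefore
\[0=Z_0Z_1Z_2=X^3+X'^3+X''^3-3XX'X''.\]
This is impossible, since none of $X,X',X''$ is a scalar.

So $G_2$ normalizes $\GG_1$, and it acts by inner automorphisms. The Zariski closure of its image in the adjoint group of $\GG_1$ is normal. It is nontrivial, since otherwise $\GG_1$ would fix the line $fY$ and act trivially on $Y$. Hence the image of $G_2$ is dense, and so is that of each coset of $G_2\cap F$. We can therefore choose $g\in G_2$, of order $3$ modulo $F$, acting as an element of a maximal torus $\mathbf T$ on which all the roots take different values. Let $x$ be the element of order $3$ in $\langle g\rangle$ congruent to $g$, and let $s\in G_2$ invert $x$. Then $x$ acts as an element of $\mathbf T$. Since $s$ inverts $g$, it interchanges opposite root spaces. In particular, $-1$ lies in the Weyl group.

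Let $\Phi$ be the root system of $\GG_1$, and let $\Phi_0$ be the set of roots whose root spaces lie in $\mathfrak g$. This set is nonempty and invariant under the Weyl group. The second equation in \eqref{lie} shows that $\alpha(x)\neq1$ for all $\alpha\in\Phi_0$. As $x$ has order $3$, the set $\Phi_0$ contains no subsystem of type $A_3$. For the same reason it contains no string $\beta,\beta+\alpha,\beta+2\alpha$ with $\alpha\in\Phi_0$. Type $A_2$ is excluded because its Weyl group does not contain $-1$. So $\Phi_0=\Phi$ is possible only in type $A_1$.

Suppose that $K$ has characteristic $2$. Since $\mathfrak g$ is an ideal of $\Lie(\GG)$, the Chevalley relations show that $\Phi_0$ contains all short roots, and that $\Phi_0=\Phi$ in type $G_2$. It follows that $\Phi$ has type $B_r$ with $r\geq1$, where $B_1=A_1$. Let $X_\alpha$ run through the short root vectors. All roots take even values on a coroot $\alpha^\vee$ with $\alpha$ short. So $[X_\alpha,X_{-\alpha}]\in\mathfrak g$ is fixed by $\GG^\circ$, and hence is zero. The Chevalley relations now show that the nilpotent operators $X_\alpha$ commute and span a $\GG^\circ$-invariant space. Their common kernel is a nonzero $\GG^\circ$-submodule of $Y$. By Lemma \ref{homog} they vanish on $Y$, a contradiction.

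Thus $K$ has characteristic $0$. Then $\Lie(\GG_1)\subseteq\mathfrak g$, and $\GG_1$ has type $A_1$. Write $Y=S^m(K^2)\otimes Y'$, where $m\geq1$ and $\GG_1$ acts on the first factor. By \eqref{lie}, $\Lie(\mathbf T)$ annihilates $e_xY$. So $e_xY$ lies in the zero weight space of $\mathbf T$, and $m$ is even. Each $h\in G_2$ can now be written uniquely as $h_1\otimes h'$ with $h_1\in\GG_1$, and $h\mapsto h'$ is a homomorphism. The element $x_1$ has eigenvalues $\omega$ and $\omega^{-1}$ on the weights $\pm2$. As $x$ fixes no vector of nonzero weight, $x'=1$ and $m\leq4$.

The involution $s$ acts on $e_xY$ as $-1$, while $s_1$ acts on the zero weight space as $(-1)^{m/2}$. So $s'$ is the scalar $-(-1)^{m/2}$. By Lemma \ref{inv}(i) the same is true of every involution in $G_2\setminus F$. Lemma \ref{inv}(ii) now shows that $h'=1$ for all $h\in G_2$. Hence $m=2$. Finally, $\dim Y'=1$ because $\dim fY=1$.
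\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfg}]
By Lemma \ref{abelian} we may keep the above assumptions. If $eY=0$, then by Lemmas \ref{Y} and \ref{natural} the ring $A/\mathfrak P$ is a quotient of $M_2(D_0)$. So $G$ embeds in $SL(2,R_0)$, where $R_0$ has characteristic $2$, and Lemma \ref{fg}(iii) completes the proof.

Let $eY\neq0$. By Lemma \ref{three}, $Y=fY\oplus eY\oplus f_nY$. Lemma \ref{Y} gives $I\subseteq\mathfrak P$, so $R_0$ is complete and Noetherian by Lemma \ref{fg}(iii). Every involution outside $F$ has eigenvalues $1,-1,-1$ on $Y$. Hence $G\leq SO(Y)\cong PGL(2,K)$. Identify $Y$ with $S^2(K^2)$ so that $H$ is diagonal, $fY$ is spanned by the square of the first basis vector, and $w$ is represented by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Let $g\in G$ be represented by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,K)$. Then $a^2=\psi(fgf)\in R_0$. Multiplying $g$ by $w$ on either side, we see that all of $a,b,c,d$ lie in the integral closure of $R_0$ in $K$. This is a local ring, so one of the entries is a unit in it.

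In the basis $y_i$ used above, $G$ acts by matrices over the field of fractions of $R_0$. So there is a finite extension $K_1$ of that field containing the entries of the matrices of all $g\in G$ in the monomial basis of $S^2(K^2)$. Since $ad-bc=1$, the field $K_1$ contains the product of any two of $a,b,c,d$. Let $R$ be the integral closure of $R_0$ in $K_1$. By Nagata's theorem \cite[\S32]{na}, $R$ is finite over $R_0$. Thus $R$ is a complete Noetherian local domain with finite residue field. Multiplying the matrix of $g$ by a unit entry, we obtain an element of $GL(2,R)$. Therefore $G\leq PGL(2,R)$, and the embedding is continuous by (S).
\end{proof}

\section{The structure of non-prosoluble CN-groups}

\subsection{On CN-groups}

\begin{proof}[Proof of Theorem \ref{CN}]
Since $G$ is infinite, $F=O_2(G)\neq1$. The order of $Sz(q)$ is prime to $3$, so $G/F\cong SL(2,q)$ by Lemma \ref{top}. If $G$ is finitely generated, we apply Theorem \ref{mainfg}.

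In general, $G$ is the directed union of its finitely generated subgroups $G_\alpha$ with $G_\alpha F=G$ and $G_\alpha\cap F\neq1$. Theorem \ref{mainfg} provides homomorphisms $G_\alpha\to PGL(2,K_\alpha)$ with elementary abelian kernels $M_\alpha$. Choose an ultrafilter containing all the sets $\{\beta:G_\beta\geq G_\alpha\}$, and let $K$ be the ultraproduct of the fields $K_\alpha$. We obtain an abstract homomorphism $\rho:G\to PGL(2,K)$. Its kernel $M$ consists of the elements lying in almost all $M_\alpha$. So $M$ is an elementary abelian $2$-group, and if $M\neq1$, then $K$ has characteristic $2$.

The normalizer of a nontrivial abelian subgroup of $PGL(2,K)$ is soluble, whereas $\rho(G)$ is not. Hence $\rho$ is trivial on the closure of $M$, and $M$ is closed.
\end{proof}

\subsection{On CA-groups}

\begin{lemma}\label{suzuki}
Let $G$ be a profinite CN-group with $F=O_2(G)\neq1$ and $G/F\cong Sz(2^n)$, where $n\geq7$. Then $G$ contains a non-abelian nilpotent subgroup. In particular, $G$ is not a CA-group.
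\end{lemma}

\begin{proof}
Write $q=2^n$ and $n=2m+1$. Let $Q$ be a Sylow $2$-subgroup of $G/F$, and let $H\leq G$ be a cyclic subgroup of order $q-1$ whose image normalizes $Q$. The \emph{weights} of a finite $2$-group acted on by $H$ are the characters of $H$ occurring in its elementary abelian invariant sections, after extension of scalars to $\mathbb F_q$. We regard them as elements of $\mathbb Z/(q-1)$. Call a weight \emph{positive} if it is a sum of one or two powers of $2$. A nonempty sum of fewer than $n$ powers of $2$ is not divisible by $q-1$. So a sum of two or three positive weights is never zero.

In the standard matrix form of $Sz(q)$ \cite{su62}, the weights of $Q$ are $1$ and $1+2^{m+1}$, up to multiplication by powers of $2$. Those of the natural module are $\pm2^m$ and $\pm(1+2^m)$, and the weights with the plus sign form a $QH$-submodule.

We claim that every finite quotient of $G$ over $G/F$ has an $H$-invariant $2$-subgroup $P$ which maps onto $Q$ and has only positive weights. Suppose that $P$ has been found modulo a minimal normal $2$-subgroup $E$. By Lemma \ref{top}, $E$ is trivial or natural as a module. So it has a $QH$-submodule $E^+$ with positive weights such that the weights of $E/E^+$ are zero or negatives of positive ones. The Lyndon--Hochschild--Serre spectral sequences of an $H$-invariant central series of $P$ show that each weight of $\mathrm H^2(P,\mathbb F_q)$ is minus a sum of two weights of $P$. Therefore
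\[\mathrm H^2(PH,E/E^+)=\mathrm H^2(P,E/E^+)^H=0.\]
Thus, modulo $E^+$, the preimage of $PH$ splits over $E/E^+$. We may choose the complement to contain $H$. The preimage of its Sylow $2$-subgroup has the required properties, and the claim follows by induction.

By compactness, $G$ has an $H$-invariant pro-$2$ subgroup $P$ mapping onto $Q$, with $C_P(H)=1$. By Lemma \ref{tori}, an element of prime order in $H$ has the same centralizer as $H$. So $P$ is nilpotent by (H). It is not abelian, since $Q$ is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CA}]
If $G$ is finite, then $G\cong SL(2,2^n)$ by \cite{bsw,su57}. Let $G$ be infinite. By Lemmas \ref{top} and \ref{suzuki}, $G/O_2(G)\cong SL(2,2^n)$, and so Theorem \ref{CN} applies. Suppose that $M\neq1$. An involution $s\notin O_2(G)$ centralizes some $1\neq b\in M$. The abelian group $C_G(b)$ contains both $M$ and $s$. This contradicts the inclusion $C_G(M)\leq O_2(G)$.
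\end{proof}

\subsection{Examples}

Let $K$ be an algebraically closed field. If $K$ has characteristic $2$, all nontrivial elements of $PGL(2,K)$ have abelian centralizers. In characteristic $0$ the only exceptions are the involutions. The centralizer of an involution is the normalizer of a torus, and its elements outside the torus have order $2$. This justifies the converse statements made in the introduction.
\medskip

1. Let $R=\mathbb F_q[[t_1,\dots,t_d]]$, where $q=2^n\geq4$ and $d\geq1$. Then $SL(2,R)$ is a non-prosoluble profinite CA-group. The subgroup generated by $SL(2,q)$ and the diagonal matrix with entries $(1+t_1)^{\pm1}$ is an infinite finitely generated example.
\medskip

2. Let $n\geq3$ be odd, let $W$ be the ring of Witt vectors of $\mathbb F_{2^n}$, and let $R=W[[t_1,\dots,t_d]]$, where $d\geq0$. A Klein four-subgroup of $SL(2,R)/\{\pm1\}$ would give a quaternion subgroup of $SL(2,W)$. There is no such subgroup, since the Hamilton quaternions do not split over an extension of $\mathbb Q_2$ of odd degree. So $SL(2,R)/\{\pm1\}$ is a non-prosoluble CA-group. It does not embed in $PGL(2,K)$ in characteristic $2$, because its triangular subgroup is soluble with a nontrivial torsion-free commutator subgroup. Thus characteristic $0$ is needed in both theorems.
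\medskip

3. Let $R=\mathbb F_q[[t]]$, with $q$ as in the first example, and let $G=R^2\rtimes SL(2,R)$. Suppose that the centralizer of $1\neq g\in G$ is not pro-$2$. Then $g$ centralizes a nontrivial element of odd order, and so is conjugate to a nontrivial semisimple element of $SL(2,R)$. Such an element has no nonzero fixed vectors in $R^2$, and therefore $C_G(g)$ is abelian. Hence $G$ is a CN-group, and here the subgroup $M$ of Theorem \ref{CN} must be $R^2$.
\medskip

4. In \cite[Section 5.3]{sh} there are infinite profinite CN-groups of the form $V\rtimes Sz(q)$, with $V$ elementary abelian. Since $Sz(q)$ embeds in no group $PGL(2,K)$, the element of order $3$ is necessary in Theorem \ref{CN}.

\end{document}
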